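# A short proof of the minimax regret rates for pricing under two-sided learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Lu, Wang, Wang, Yan and Yang determined the minimax regret of pricing against a buyer who learns her own value from private experience. It is $\Theta(T^{1/3})$ for low serving costs and $\Theta(\sqrt T)$ for intermediate ones. We give short, self-contained proofs of both results. The main new ingredient is a staircase pricing rule that does not use the prior, the cost or the horizon. A deterministic argument bounds its loss by the oscillation of the buyer's value, and one application of Doob's inequality then gives $O(T^{1/3})$. Adding a price floor gives the $O(\sqrt T)$ bound.

## 1. Problem and results

### The model of [1]

Fix $\varepsilon\in(0,1/2)$ and let $\Theta=[\varepsilon,1-\varepsilon]$. A buyer has a prior density $f$ on $\Theta$ that is bounded above and bounded away from zero. Each purchase gives her a private, independent Bernoulli$(\theta)$ outcome, where $\theta\in\Theta$ is unknown. After $n$ purchases with $s$ successes, her value is the posterior mean
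$$
\mu(n,s)=\frac{\int_\Theta u^{s+1}(1-u)^{n-s}f(u)\,du}{\int_\Theta u^{s}(1-u)^{n-s}f(u)\,du}\in\Theta .
$$

In each of $T$ periods a seller posts a price $p\in[0,1]$. The buyer accepts if and only if $p$ is at most her current value. A sale earns the seller $p-c$. A refusal earns nothing and leaves the buyer's value unchanged.

A policy $A$ may be randomized and may use $f,\varepsilon,c,T$, but it observes only the buyer's decisions. Let $V_T(\theta)$ be the optimal expected profit of a seller who knows $\theta$ and also sees the outcomes as they occur. Define
$$
\operatorname{Reg}_T(A;\theta)=V_T(\theta)-\mathbb E_\theta[\text{profit of }A],
\qquad
\mathcal R_T^*=\inf_A\sup_{\theta\in\Theta}\operatorname{Reg}_T(A;\theta).
$$

**Theorem 1.** If $0\le c\le\varepsilon$, then $\mathcal R_T^*=\Theta(T^{1/3})$.

**Theorem 2.** If $\varepsilon<c<1-\varepsilon$, then $\mathcal R_T^*=\Theta(\sqrt T)$.

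### Previous work

Both theorems are due to Du et al. [1], who call Theorem 1 their main result. I know of no other proof of either. Earlier, Paes Leme, Sivan, Teng and Worah [2] studied a buyer whose value is an exogenous martingale with steps of size at most $\alpha$. They proved bounds $\tilde O(\alpha^{2/3})$ and $\Omega(\alpha^{2/3})$ on the loss per period.

The proofs in [1] use twenty auxiliary lemmas, thirteen of them for Theorem 1. Their algorithm CAT repeatedly recovers the hidden success count exactly and then extrapolates it with a safety buffer. Its analysis needs exact-reset invariants, independence after adaptive stopping times, a burn-in phase, a global concentration event, negative-binomial estimates and a count of successful attempts.

### What is new

We prove both theorems under the same hypotheses, using three lemmas and no result of [1].

- **The $O(T^{1/3})$ bound has a new algorithm and proof** (Section 3). None of the six steps just listed is needed. The algorithm never estimates $\theta$, recovers the success count or computes a posterior mean. Unlike CAT, it does not need to know the prior.
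- **The $O(\sqrt T)$ bound uses the same algorithm with a price floor** (Section 5). The floor replaces the second algorithm of [1] and its confidence-bound retirement test.
- **The lower bounds keep the strategies of [1, 2] but are shorter.** For $\Omega(T^{1/3})$, one pathwise count replaces two nested case distinctions. It applies to every interior $\theta$, where [1] treats $\theta=1/2$. For $\Omega(\sqrt T)$, Cauchy–Schwarz replaces the adaptive relative-entropy argument.

We make no claim about the particular algorithms of [1].

### Tools

Beyond elementary probability we use three textbook facts. The third is needed only for Theorem 2.

- *Doob's inequality.* A martingale satisfies $\mathbb E\max_{j\le m}|M_j|\le2(\mathbb E M_m^2)^{1/2}$.
- *Binomial point masses* (from Stirling's formula). For each $\theta\in(0,1)$ there is $\beta\ge1$ such that, for all $j\geq 1$, every point mass of $\operatorname{Bin}(j,\theta)$ is at most $\beta/\sqrt j$.
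- *The Hájek–Rényi inequality* [3]. If $X_1,X_2,\dots$ are independent and centered, and $0<b_1\le b_2\le\cdots$, then $\mathbb P(\exists n:|X_1+\dots+X_n|\ge b_n)\le\sum_n\operatorname{Var}(X_n)/b_n^2$.

Put $\rho=\sup f/\inf f$ and $\sigma=\varepsilon(1-\varepsilon)$. The constants $B,C,\lambda$, and those implicit in $O(\cdot)$, depend only on $\varepsilon$ and $\rho$.

## 2. Preliminaries

As in [1], draw the outcomes $Y_1,Y_2,\dots$ of successive purchases in advance, independently of the policy's random seed. Put
$$
R_n=Y_1+\dots+Y_n,\qquad \mu_n=\mu(n,R_n).
$$
The *count* is the number of sales so far. At count $n$ the buyer's value is $\mu_n$, whatever the policy.

Over the $T$ periods, let $K$ be the number of sales and $D=T-K$ the number of refusals. Let $W\ge0$ be the total *underpricing*, that is, the sum over all sales of value minus price. For any seller,
$$
\text{profit}=\sum_{n<K}(\mu_n-c)-W. \tag{1}
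$$
The fully informed seller also obeys (1). He can choose never to sell, or to sell in every period at the buyer's value. Hence
$$
\max\Big\{0,\ \mathbb E\sum_{n<T}(\mu_n-c)\Big\}\le V_T(\theta)\le\mathbb E\sum_{n<T}(\mu_n-c)_+ . \tag{2}
$$

Let $U$ have the posterior law at $(n,s)$, with mean $\mu$ and variance $v$. A success changes the mean to $\mathbb E[U^2]/\mu=\mu+v/\mu$. A failure changes it to $\mathbb E[U(1-U)]/(1-\mu)=\mu-v/(1-\mu)$. So for $y\in\{0,1\}$,
$$
\mu(n+1,s+y)=\mu+\gamma(n,s)\,(y-\mu),\qquad
\gamma(n,s):=\frac{v}{\mu(1-\mu)}\in[4v,\ v/\sigma]. \tag{3}
$$

**Lemma 1.** There are constants $C$ and $\lambda\in(0,1]$ such that, for all $n\ge1$, $0\le s\le n$ and $\theta\in\Theta$:

- (a) $\gamma(n,s)\le C/n$ and $|\mu(n,s)-\theta|\le|s/n-\theta|+\sqrt{\rho/n}$;
- (b) $\mathbb E_\theta|\mu_n-\theta|\le(\mathbb E_\theta|\mu_n-\theta|^4)^{1/4}\le C/\sqrt n$;
- (c) $\mu(n,s+1)-\mu(n,s)\ge\lambda/n$ whenever $n\ge2$ and $s/(n-1)\in\Theta$.

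*Proof.* Let $x=s/n$ and $g(u)=u^s(1-u)^{n-s}$, so that
$$
g'(u)=-\frac{n(u-x)}{u(1-u)}\,g(u). \tag{4}
$$

(a) We use an integration by parts from the proof of Theorem 2 in [1]. Let $z$ be the point of $\Theta$ nearest to $x$. On $\Theta$ we have $(u-z)(u-x)\ge(u-z)^2$, so (4) gives
$$
4n\int_\Theta(u-z)^2g\ \le\ -\int_\Theta(u-z)g'\ =\ \int_\Theta g-\big[(u-z)g\big]_\varepsilon^{1-\varepsilon}\ \le\ \int_\Theta g .
$$
The posterior density is proportional to $fg$. Therefore
$$
v+(\mu-z)^2=\mathbb E(U-z)^2\le\frac{\rho}{4n}.
$$
Both claims follow, using (3) and $|z-\theta|\le|x-\theta|$.

(b) Combine (a) with $\mathbb E(R_n-n\theta)^4\le n/4+3n^2/16\le n^2$.

(c) Suppose $x\in\Theta$. The points of $\Theta$ within $n^{-1/2}$ of $x$ form an interval of length at least $(\frac12-\varepsilon)n^{-1/2}$. On this interval, (4) gives $g\ge e^{-1/\sigma}g(x)=e^{-1/\sigma}\max g$. So the posterior density is everywhere at most $M\sqrt n$, where $M=\rho e^{1/\sigma}/(\frac12-\varepsilon)$.

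At least half of the posterior mass therefore lies at distance at least $1/(4M\sqrt n)$ from the mean. Thus $\gamma(n,s)\ge4v\ge1/(8M^2n)$. Apply this with $n-1$ in place of $n$, and note that $\mu(n,s+1)-\mu(n,s)=\gamma(n-1,s)$ by (3). ∎

## 3. Theorem 1: upper bound

For $k\ge1$, *stage $k$* consists of the periods that begin at a count $n$ with $(k-1)^3\le n<k^3$.

> **Staircase policy.** Start at price $0$. In stage $k$, raise the price by $1/k^2$ after every sale that precedes the stage's first refusal, and lower it by $1/k^2$ after every refusal. After any other sale, keep the price. Truncate each new price to $[0,1]$.

Within a stage the price first climbs and then only descends. It carries over from one stage to the next. The rule resembles the classical up-and-down method [4], except that it turns upward only once per stage.

For the analysis, let the policy run forever. Every stage ends, because price $0$ is always accepted. The *loss* of a stage is its underpricing plus its number of refusals. For $k\ge3$, let $\omega_k$ be the maximum minus the minimum of $\mu_n$ over $(k-2)^3\le n<k^3$, that is, over stages $k-1$ and $k$.

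**Lemma 2.** On every outcome sequence, the loss of stage $k\ge3$ is at most $19+4k^2\omega_k$. Stages 1 and 2 each lose at most $17$.

*Proof.* Suppose all prices and values of stage $k$ lie in an interval $J$ of length $|J|$. The stage has at most $3k^2$ sales, each underpriced by at most $|J|$. Its refused prices decrease in steps of $1/k^2$, so there are at most $1+k^2|J|$ of them. The loss is therefore at most $1+4k^2|J|$. For $k\le2$, take $J=[0,1]$.

For $k\ge3$, let $h=(k-1)^{-2}$ and $J=[\min\mu_n-h,\ \max\mu_n+h]$, with the extrema taken over stages $k-1$ and $k$.

*The price enters $J$ during stage $k-1$.* That stage has more than $1/h$ sales. If none of its offers were refused, the price would reach $1$ within the stage, and price $1$ is always refused. So the stage contains a refusal. Its last refusal, at some count $n$, is followed by a sale at a price in $(\mu_n-h,\mu_n]\subseteq J$.

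*The price then stays in $J$ throughout stage $k$.* Each move has size at most $h$. The price rises only from an accepted price, which is at most $\max\mu_n$. It falls only from a refused price, which exceeds $\min\mu_n$.

So the loss is at most $1+4k^2(\omega_k+2h)\le19+4k^2\omega_k$. ∎

It remains to show that $\mathbb E\omega_k=O(k^{-2})$. Put $a=(k-2)^3$, $b=k^3$ and $\gamma_j=\gamma(j,R_j)$. By (3),
$$
\mu_n-\mu_a=\sum_{j=a}^{n-1}\gamma_j(Y_{j+1}-\theta)+\sum_{j=a}^{n-1}\gamma_j(\theta-\mu_j).
$$
By Lemma 1(a), the first sum is a martingale whose increments have variance at most $C^2/(4a^2)$. By Lemma 1(a) and (b), each term of the second sum has expected absolute value at most $C^2a^{-3/2}$. Since $b-a\le6k^2$ and $a\ge k^3/27$, Doob's inequality gives
$$
\mathbb E\omega_k\le2\,\mathbb E\max_{a\le n\le b}|\mu_n-\mu_a|
\le\frac{2C\sqrt{b-a}}{a}+\frac{2C^2(b-a)}{a^{3/2}}=O(k^{-2}).
$$

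By Lemma 2, every stage has expected loss $O(1)$. The first $T$ periods lie in the first $\lceil T^{1/3}\rceil$ stages. So the staircase policy satisfies, uniformly in $\theta\in\Theta$,
$$
\mathbb E_\theta[W+D]=O(T^{1/3}). \tag{5}
$$
If $c\le\varepsilon$, then $0\le\mu_n-c\le1$ for all $n$. By (1) and (2), the regret is then at most $\mathbb E_\theta[W+D]$. This proves the upper bound. ∎

## 4. Theorem 1: lower bound

The next lemma serves both lower bounds. It is essentially the call-count lemma used for Theorem 2 in [1], with $W$ retained.

**Lemma 3.** There is a constant $B$ such that, for every policy $A$ and every $\theta\in\Theta$ with $\delta:=|\theta-c|\in(0,1]$,
$$
\operatorname{Reg}_T(A;\theta)+\frac B\delta\ \ge\
\begin{cases}
\frac\delta2\,\mathbb E_\theta[W+D]&\text{if }\theta>c,\\[3pt]
\frac\delta2\,\mathbb E_\theta[K]&\text{if }\theta<c.
\end{cases}
$$

*Proof.* Let $e_n=(|\mu_n-\theta|-\delta/2)_+$. Then $e_n\le|\mu_n-\theta|$ and $e_n\le8|\mu_n-\theta|^4/\delta^3$. By Lemma 1(b),
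$$
\sum_{n\ge0}\mathbb E e_n\le1+\sum_{1\le n\le\delta^{-2}}\frac C{\sqrt n}+\sum_{n>\delta^{-2}}\frac{8C^4}{\delta^3n^2}\le\frac B\delta .
$$

If $\theta>c$, then (1) and (2) show that the regret is at least $\mathbb E[W+\sum_{K\le n<T}(\mu_n-c)]$. The sum has $D$ terms, and $\mu_n-c\ge\delta/2-e_n$.

If $\theta<c$, they show that the regret is at least $\mathbb E\sum_{n<K}(c-\mu_n)$. This sum has $K$ terms, and $c-\mu_n\ge\delta/2-e_n$. ∎

Let $c\le\varepsilon$ and fix any $\theta\in(\varepsilon,1-\varepsilon)$. By Lemma 3, it suffices to show that $\mathbb E_\theta[W+D]=\Omega(T^{1/3})$, uniformly over policies. As in [1, 2], the idea is that the seller's prices are fixed in advance for as long as the buyer keeps accepting.

Put $L=\lfloor T^{2/3}\rfloor$ and $\eta=\lambda/(8\beta L)$, where $\beta$ is the binomial constant for $\theta$. From the counts $0,\dots,T-1$, take $\lfloor T/(2L)\rfloor$ disjoint blocks of the form $\{a,\dots,a+2L-1\}$.

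For such a block, consider the moment when the count first equals $a$. Let $q_a,\dots,q_{a+2L-1}$ be the prices that the policy would post from then on if all of them were accepted. Set $q_n=0$ where this is undefined because the horizon ends. These prices depend only on the seed and $Y_1,\dots,Y_a$. Call a count $n$ in the second half of a block a *miss* if $|\mu_n-q_n|\ge\eta$.

**Misses are costly.** At most $D$ blocks contain a count at which a refusal occurs. At most $D$ blocks contain one of the counts $K,\dots,T-1$. In every other block, the sale at each count $n$ takes place at price $q_n$, so each miss adds at least $\eta$ to $W$. Hence, on every outcome sequence,
$$
\eta\cdot\#\{\text{misses}\}\le W+2DL\eta\le W+D. \tag{6}
$$

**Misses are likely.** Let $n$ lie in the second half of the block starting at $a$. Condition on the seed and $Y_1,\dots,Y_a$. Then $q_n$ is fixed, and each value of $R_n$ has probability at most $\beta/\sqrt L$. By Lemma 1(c), at most $1+2\eta T/\lambda$ integers $s$ with $s/(n-1)\in\Theta$ satisfy $|\mu(n,s)-q_n|<\eta$. Removing the conditioning, we get
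$$
\mathbb P(n\text{ is not a miss})\le\mathbb P\Big(\frac{R_n}{n-1}\notin\Theta\Big)+\frac\beta{\sqrt L}+\frac T{4L^{3/2}} .
$$
As $T\to\infty$, the first term tends to $0$ uniformly in $n\ge L$, by the weak law of large numbers. The second tends to $0$ and the third to $1/4$. None of them depends on the policy.

So for large $T$, each such $n$ is a miss with probability at least $1/2$. Taking expectations in (6),
$$
\mathbb E_\theta[W+D]\ge\frac{\eta L}2\Big\lfloor\frac T{2L}\Big\rfloor=\frac\lambda{16\beta}\Big\lfloor\frac T{2L}\Big\rfloor=\Omega(T^{1/3}).
$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### Upper bound

> **Staircase with a floor.** Update the staircase price $x$ from the observed decisions as before, but at count $n\ge1$ post $\max\{x,\ c-\sqrt T/n\}$.

The floor acts as a stopping boundary at distance $\sqrt T$ for $n(\mu_n-c)$, in the spirit of Vogel's bandit design [5]. Let
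$$
\tau=\min\{n\ge1:\mu_n<c-\sqrt T/n\},
$$
with $\tau=\infty$ if there is no such $n$. At counts below $\tau$, the floor changes no decision and can only raise the price paid. At count $\tau$, every offer is refused for the rest of the horizon. Comparing with the plain staircase on the same outcomes and using (5), we get
$$
K\le\tau,\qquad \mathbb EW=O(T^{1/3}),\qquad \mathbb ED\le O(T^{1/3})+T\,\mathbb P(\tau<\infty). \tag{7}
$$

Let $S=\sum_{n<T}|\mu_n-\theta|$, so that $\mathbb ES=O(\sqrt T)$ by Lemma 1(b). Replacing $\mu_n$ by $\theta$ in (1) and (2) bounds the regret by
$$
T(\theta-c)_+-(\theta-c)\,\mathbb EK+2\,\mathbb ES+\mathbb EW .
$$
Put $\delta=|\theta-c|$. It remains to show that $\delta\,\mathbb EK=O(\sqrt T)$ if $\theta<c$, and that $\delta\,\mathbb ED=O(\sqrt T)$ if $\theta\ge c$.

*Case $\theta<c$.* If $2\sqrt T/\delta\le n<K$, then $n<\tau$, so $\mu_n\ge c-\delta/2$ and hence $\delta\le2|\mu_n-\theta|$. Summing over $n<K$ gives $\delta K\le2\sqrt T+1+2S$, which suffices.

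*Case $\theta\ge c$.* If $\delta\sqrt T\le\rho$, then $\delta D\le\delta T\le\rho\sqrt T$. Otherwise put $b_n=(\delta n+\sqrt T)/2$. By the AM–GM inequality, $b_n\ge(\delta n\sqrt T)^{1/2}\ge\sqrt{\rho n}$. If $\tau=n$, then $n(\theta-\mu_n)>2b_n$, so Lemma 1(a) gives
$$
|R_n-n\theta|\ge2b_n-\sqrt{\rho n}\ge b_n.
$$
By the Hájek–Rényi inequality,
$$
\mathbb P(\tau<\infty)\le\sum_{n\ge1}\frac1{(\delta n+\sqrt T)^2}\le\frac1{\delta\sqrt T}.
$$
Now (7) gives $\delta\,\mathbb ED=O(\sqrt T)$. All these bounds are uniform in $\theta\in\Theta$. ∎

### Lower bound

We use the two types $c\pm\delta$, as in [1], and change measure at a fixed sample size, in the manner of Lai and Robbins [6]. Set
$$
H=2(B+1),\qquad Q=e^{8H/\sigma},\qquad\delta=\sqrt{7HQ/T}.
$$
For large $T$, both $c\pm\delta$ lie in $\Theta$. Write $\mathbb P_\pm$ for the corresponding laws.

Suppose that some policy has regret at most $1/\delta$ at both types. By Lemma 3,
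$$
\mathbb E_-K\le H/\delta^2,\qquad\mathbb E_+D\le H/\delta^2 .
$$
Let $m=\lfloor2H/\delta^2\rfloor$. By Markov's inequality, $\mathbb P_-(K\le m)\ge1/2$.

The event $\{K\le m\}$ says that sale number $m+1$ does not occur, so it depends only on the seed and $Y_1,\dots,Y_m$. The likelihood ratio $Z=d\mathbb P_-/d\mathbb P_+$ of these variables satisfies
$$
\mathbb E_+Z^2=\Big(1+\frac{4\delta^2}{(c+\delta)(1-c-\delta)}\Big)^m\le e^{4\delta^2m/\sigma}\le Q .
$$
By Cauchy–Schwarz, $1/4\le\mathbb P_-(K\le m)^2\le Q\,\mathbb P_+(K\le m)$. Hence
$$
\frac H{\delta^2}\ge\mathbb E_+D\ge\frac{T-m}{4Q}.
$$
This gives $T\delta^2\le2H+4HQ\le6HQ$, which contradicts $T\delta^2=7HQ$.

So every policy has regret greater than $1/\delta=\sqrt{T/(7HQ)}$ at one of the two types. This completes the proof of Theorem 2. ∎

## References

[1] Z. Du, P. Lu, K. Wang, Z. Wang, X. Yan and C. Yang. Cold-start pricing of LLM services under two-sided learning. arXiv:2611.03199, 2026.

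[2] R. Paes Leme, B. Sivan, Y. Teng and P. Worah. Learning to price against a moving target. arXiv:2106.04689, 2021.

[3] J. Hájek and A. Rényi. Generalization of an inequality of Kolmogorov. *Acta Math. Acad. Sci. Hungar.* 6 (1955), 281–283.

[4] W. J. Dixon and A. M. Mood. A method for obtaining and analyzing sensitivity data. *J. Amer. Statist. Assoc.* 43 (1948), 109–126.

[5] W. Vogel. A sequential design for the two armed bandit. *Ann. Math. Statist.* 31 (1960), 430–443.

[6] T. L. Lai and H. Robbins. Asymptotically efficient adaptive allocation rules. *Adv. Appl. Math.* 6 (1985), 4–22.
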